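# Sampling on Arbitrary Unions of Lattices and the Landau Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prelee and Neuhoff showed that an image bandlimited to the union of the Nyquist regions of certain rectangular lattices can be recovered from its samples on the union of those lattices. This paper proves the same for every finite family of shifted lattices, in any dimension. The lattices need not be rectangular or commensurable. The recovery is stable and is given by a finite formula.

In general, the union of the Nyquist regions is smaller than the Landau bound allows. It is shown to lie in a canonical region whose volume equals the sampling density, and recovery is stable on an open part of that region of full volume, away from its boundary. No spectral region of larger volume permits recovery, even unstably.

Finally, stable recovery at exactly the Landau rate is shown to be possible if and only if the sampling set is uniformly discrete. The spectral region can then be taken to be a finite union of polytopes that contains all the Nyquist regions, and on which the corresponding exponentials form a Riesz basis.

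## I. Introduction

When several regular sensor arrays observe one $d$-dimensional image, the samples lie on a finite union of shifted lattices,

$$\Lambda=\bigcup_{j=1}^m (a_j+L_j)\subset\mathbb R^d. \tag{1}$$

The $j$th array alone recovers the images bandlimited to its Nyquist region $\mathcal V(L_j)$, which is the Voronoi cell of the reciprocal lattice. We ask what the arrays recover together. By Landau's theorem [2], a stably recoverable spectral region has volume at most the density $D$ of $\Lambda$.

Prelee and Neuhoff [1] answered this question for *Manhattan sets*. These are the unions (1) in which every $a_j$ is zero and every $L_j$ is rectangular, with step $\lambda_i$ or $k_i\lambda_i$ along axis $i$ for fixed integers $k_i>1$. Their main theorem says that images bandlimited to

$$\mathcal M=\bigcup_{j=1}^m\mathcal V(L_j)$$

are recoverable. They also showed that $|\mathcal M|=D$. Their "onion-peeling" procedure relies on a partition of frequency space into $2^d$ product sets, which is not available for other lattices.

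Our first result, in Section III, removes all restrictions on the lattices and the shifts. For every set (1), images bandlimited to $\mathcal M$ are stably recoverable by a finite formula. We peel in order of Euclidean length. For incommensurable lattices it is not obvious that such peeling ends, and a lemma about walks on spheres shows that it does.

In general $|\mathcal M|<D$. Section IV supplies the missing frequencies by defining a *Nyquist region $\mathcal N$ of the set $\Lambda$ itself*. It consists of the frequencies whose exponentials cannot be imitated on $\Lambda$ by lower frequencies. We prove that $\mathcal N\supset\mathcal M$ and $|\mathcal N|=D$, and that recovery is stable on every compact subset of an open set $\mathcal O\subset\mathcal N$ of full volume.

This leaves the question of whether the bound $D$ is attained. The main result, in Section V, answers it completely: *some bounded region of volume $D$ is stably recoverable if and only if $\Lambda$ is uniformly discrete.* The region can then be chosen to be a finite union of polytopes containing $\mathcal M$, and every square-summable array of values on $\Lambda$ is the sample array of exactly one image bandlimited to it. This applies to nonperiodic sets such as $\mathbb Z^2\cup(\sqrt2\,\mathbb Z\times(\mathbb Z+\frac12))$.

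These results also address the three directions proposed at the end of [1]: spectra containing delta functions, nonrecursive reconstruction, and sampling on the edges of other tessellations.

We now turn to earlier work. The closest extension of Manhattan sampling that we know is due to Unnikrishnan and Prelee [4]. They treat two planar lattices that share a coarse lattice. They give sufficient conditions for recovery on a union of two spectral regions, and a sufficient condition for meeting the Landau bound. We allow any dimension and any number of lattices, with no common sublattice, but we take Voronoi cells as the individual regions.

For periodic $\Lambda$, recovery reduces to finite linear algebra, as in Papoulis [5] and Faridani [6], so the existence of some region of volume $D$ is classical in that case. Nonperiodic unions of rectangular lattices were studied by Walnut [7]. Behmard and Faridani [8], and Behmard, Faridani and Walnut [9], treat general shifted lattices under compatibility conditions between the lattices and the spectrum. As noted in [1], conditions of this kind already fail for the Manhattan region. Lee [10] combines exponential Riesz bases when a translate of one region lies inside the other. Our theorems have no such hypotheses.

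Another line of work fixes the spectral region and seeks a sampling set. Riesz bases of exponentials exist for convex symmetric polygons [11], bounded lattice multi-tiles [12], [13], and finite unions of axis-parallel boxes [14]. They were recently shown not to exist for balls and triangles [15] (see also [16]). Thus the roles of the set and the region in our main theorem cannot be exchanged, even for polytopes.

Several of our tools adapt known ideas. Peeling from high to low frequencies comes from [1]. The definition of $\mathcal N$ imitates the standard monomials of a point set [17]. Lemma 1 is in the spirit of the clustering lemmas for integer points on spheres used in [18]. Lemma 3 is a Følner-type dimension count (compare [19]), and Lemma 7 is a variant of the Rokhlin tower construction.

A reader interested only in the extension of the theorem of [1] needs just Sections II and III.

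## II. Preliminaries

### A. Images and sampling

Let $e_u(t)=e^{2\pi\mathrm i\,u\cdot t}$. For a measurable set $S\subset\mathbb R^d$, let $PW_S$ be the space of complex images

$$x(t)=\int_S X(u)e_u(t)\,du,\qquad X\in L^2(S).$$

Spectral regions are bounded unless stated otherwise. A set $\Lambda$ is *stable* for $S$ if $\|x\|_2^2\le C\sum_{t\in\Lambda}|x(t)|^2$ for all $x\in PW_S$. It is *uniformly discrete* if the distances between its distinct points have a positive lower bound.

A set is *polyhedral* if it is bounded and is obtained from finitely many half-spaces by unions and intersections. We ignore null sets when describing spectral regions.

All lattices have full rank. The reciprocal lattice of $L$ is $L^*=\{\gamma:\gamma\cdot L\subset\mathbb Z\}$, and

$$\mathcal V(L)=\{u:|u|<|u+\gamma|\text{ for all }\gamma\in L^*\setminus\{0\}\}.$$

We use three classical results.

* *The lattice sampling theorem* [3]. Sampling on $a+L$ is an isomorphism from $PW_{\mathcal V(L)}$ onto $\ell^2(a+L)$.
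* *Landau's theorem* [2]. Let $\Lambda$ be uniformly discrete and $S$ bounded. If $\Lambda$ is stable for $S$, its lower uniform density is at least $|S|$. If sampling maps $PW_S$ onto $\ell^2(\Lambda)$, its upper uniform density is at most $|S|$.
* *Kronecker's theorem.* If $\gamma_1,\dots,\gamma_n\in\mathbb R^d$ are linearly independent over $\mathbb Z$, then the points $(t\cdot\gamma_1,\dots,t\cdot\gamma_n)$, $t\in\mathbb R^d$, are dense modulo $\mathbb Z^n$.

### B. Periodic parts and fibers

Two lattices are *commensurable* if their intersection is a lattice. Group the $L_j$ into commensurability classes $p=1,\dots,q$. Let $P^p$ be the intersection of the lattices in class $p$, and put $\Gamma^p=(P^p)^*$ and $\mathcal V^p=\mathcal V(P^p)$. The union $\Lambda^p$ of the sets $a_j+L_j$ in class $p$ is a *periodic part* of $\Lambda$. It is a finite disjoint union of cosets of $P^p$.

List the cosets of all the parts as $\Lambda_1,\dots,\Lambda_s$. If $\Lambda_i$ is a coset of $P^p$, write $P_i=P^p$, $\Gamma_i=\Gamma^p$ and $\mathcal V_i=\mathcal V^p$. For $\gamma\in\Gamma_i$, the function $e_\gamma$ is constant on $\Lambda_i$, and we call its value $\chi_i(\gamma)$. Cosets from different parts meet in a set of density zero, so $\Lambda$ has uniform density

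$$D=\sum_{i=1}^s|\mathcal V_i|.$$

The group $\Gamma=\Gamma^1+\dots+\Gamma^q$ is free abelian of some rank $n$. It is not discrete in $\mathbb R^d$ when $q>1$, so we give it a second notion of size. Fix an isomorphism $\gamma\mapsto\hat\gamma$ of $\Gamma$ onto a lattice in $\mathbb R^n$, and put $\|\gamma\|=|\hat\gamma|_\infty$. The sets $G_N=\{\gamma:\|\gamma\|\le N\}$ are finite, and $\#G_{N+r}/\#G_N\to1$ as $N\to\infty$ for fixed $r$.

A *fiber* is a coset $u+\Gamma$. The *fiber distance* between $u$ and $u+\gamma$ is $\|\gamma\|$. A fiber, and each point of it, is *generic* if its points have distinct Euclidean lengths. Almost every point is generic. For generic $u$, the shortest point of $u+\Gamma_i$ is its unique point in $\mathcal V_i$.

### C. Tests

By Poisson summation, the samples on $\Lambda_i$ determine the *sampled spectrum*

$$X_i(u):=\sum_{\gamma\in\Gamma_i}\chi_i(\gamma)X(u+\gamma)=\frac1{|\mathcal V_i|}\sum_{t\in\Lambda_i}x(t)e_{-u}(t). \tag{2}$$

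On any bounded set, the $L^2$ norm of $X_i$ is at most a constant times the $\ell^2$ norm of the samples.

For $\beta\in\Gamma$, let $\phi_{i,\beta}:\Gamma\to\mathbb C$ equal $\chi_i(\gamma-\beta)$ on $\beta+\Gamma_i$ and zero elsewhere. Replacing $\beta$ by another point of $\beta+\Gamma_i$ multiplies this function by a constant. A *test* is a finite linear combination of these *basic tests*. Translates of tests are tests, and the support of a test is locally finite in $\mathbb R^d$. For any test $\phi$, the function

$$\phi[X](u)=\sum_{\gamma\in\Gamma}\phi(\gamma)X(u+\gamma)$$

is a finite combination of the functions $X_i(u+\beta)$, and so is known from the samples.

**Fact 1.**

(a) A trigonometric polynomial vanishes on $\Lambda$ if and only if its part in each fiber does.

(b) A finite sum $\sum_\gamma b_\gamma e_{u+\gamma}$ vanishes on $\Lambda$ if and only if $\sum_\gamma b_\gamma\phi(\gamma)=0$ for every test $\phi$.

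(c) The basic tests $\phi_{i,\beta}$, taken with one $\beta$ from each coset of $\Gamma_i$, are linearly independent.

*Proof:* On $\Lambda_i$ we have $e_{v+\gamma}=\chi_i(\gamma)e_v$ for $\gamma\in\Gamma_i$. Exponentials whose frequencies are distinct modulo $\Gamma_i$ are linearly independent on $\Lambda_i$. This gives (a) and (b).

For (c), restrict a vanishing combination to a coset of $\Gamma^p$. The terms from other parts are supported on finitely many cosets of subgroups of lower rank, hence on a set of density zero. The terms from part $p$ form a combination of distinct characters of $\Gamma^p$. Its mean square is the sum of the squared moduli of its coefficients, so these coefficients vanish. $\square$

## III. Sampling on the Union of the Nyquist Regions

### A. Isolated frequencies

**Definition 1.** A test $\phi$ *isolates* $u$ if $\phi(0)=1$ and $|u+\gamma|>|u|$ for every $\gamma\ne0$ with $\phi(\gamma)\ne0$. The set of frequencies isolated by some test is denoted $\mathcal O$.

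In other words, $\phi[X](u)$ equals $X(u)$ plus aliases from strictly longer frequencies. By local finiteness, the set isolated by a given test is open, and its intersection with a polyhedral set is polyhedral.

Average $\phi_{i,0}$ over the cosets $\Lambda_i$ that make up $a_j+L_j$. The result is the test equal to $e_\gamma(a_j)$ on $L_j^*$ and zero elsewhere, which isolates every point of $\mathcal V(L_j)$. Hence $\mathcal M\subset\mathcal O$, and $m$ tests suffice for all of $\mathcal M$.

### B. Termination of the peeling

An alias may itself be aliased by a frequency that is only very slightly longer. The next lemma bounds how often this can be repeated.

**Lemma 1.** Let $F\subset\mathbb R^d$ be finite and $B\subset\mathbb R^d$ bounded. There is an $\ell$ such that no sequence $u_0,\dots,u_\ell$ in $B$ has all its steps $u_{j+1}-u_j$ in $F$ and satisfies $|u_0|<\dots<|u_\ell|$.

*Proof:* First consider walks $w_0,\dots,w_N$ with steps in $F$, whose points are distinct and all have the same length. We show by induction on $k$ that $N$ is at most some $\ell_k$, depending only on $F$, when the steps span a space of dimension at most $k$. We can take $\ell_0=0$.

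Suppose the steps span a space $W$ of dimension $k$, and put $r=\ell_{k-1}+1$. By induction, any $r$ consecutive steps span $W$. The equations

$$2w_j\cdot(w_{j+h}-w_j)=-|w_{j+h}-w_j|^2,\qquad h=1,\dots,r,$$

show that the $r$ steps following $w_j$ determine the projection of $w_j$ on $W$. The projection on $W^\perp$ is the same for all $j$. Since the points are distinct, no word of $r$ steps occurs twice. Thus $N\le(\#F)^r+r-1$, which completes the induction.

Now suppose there are arbitrarily long sequences as in the statement. Since $B$ is bounded, they contain segments of $\ell_d+1$ steps along which the length increases by arbitrarily little. Pass to a subsequence of segments that have the same steps and whose starting points converge. The points of the limit walk all have the same length. They are distinct, because their differences are unchanged. This contradicts the bound $\ell_d$. $\square$

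**Lemma 2.** Let $S$ be polyhedral, and suppose each of its points is isolated by a member of a finite list of tests. Then there are finitely many indices $i_k$, shifts $\beta_k\in\Gamma$ and polyhedral step functions $\kappa_k$ such that every $x\in PW_S$ satisfies

$$X(u)=\sum_k\kappa_k(u)\,X_{i_k}(u+\beta_k)\quad\text{a.e.} \tag{3}$$

In particular, $\Lambda$ is stable for $S$.

*Proof:* For $u\in S$, let $\phi_u$ be the first test in the list that isolates $u$. Put $Y(u)=\phi_u[X](u)$. Then $Y=(I+A)X$, where $A$ acts on $L^2(S)$ by

$$(AX)(u)=\sum_{\gamma\neq0}\phi_u(\gamma)X(u+\gamma).$$

Only finitely many $\gamma$ contribute, and each contributing $\gamma$ has $|u+\gamma|>|u|$. Lemma 1 gives $A^\ell=0$ for some $\ell$. Therefore

$$X=\sum_{k<\ell}(-A)^kY.$$

Expanding the right side gives (3). Stability follows from (2). $\square$

### C. The sampling theorem

**Theorem 1.** *Sampling theorem for unions of lattices.* Let $\Lambda$ be any set of the form (1), and let $\mathcal K$ be a compact subset of $\mathcal O$, possibly empty.

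(a) Every image in $PW_{\mathcal M\cup\mathcal K}$ is stably recovered from its samples on $\Lambda$ by a finite formula (3).

(b) Every image whose spectrum is a distribution supported in $\mathcal K$ is determined by its samples on $\Lambda$.

*Proof:* (a) Cover $\mathcal K$ by finitely many closed cubes, each isolated by a single test. Apply Lemma 2 to the union of these cubes and $\mathcal M$.

(b) Such an image is smooth and of polynomial growth, and (2) holds in the sense of distributions. If the samples vanish, then $\phi[X]=0$ for every test $\phi$. Suppose $X\ne0$. Let $u$ be a longest point of its support, and let $\phi$ isolate $u$. Then $\phi[X]=X$ near $u$, which is a contradiction. $\square$

For a Manhattan set, part (a) with $\mathcal K=\emptyset$ gives the recovery statement of [1, Theorem 3].

## IV. The Nyquist Region of a Union of Lattices

### A. Definition and properties

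**Definition 2.** A frequency $u$ is *redundant* if $e_u$ agrees on $\Lambda$ with a finite linear combination of exponentials $e_v$ with $|v|<|u|$. The *Nyquist region* $\mathcal N=\mathcal N(\Lambda)$ is the set of frequencies that are not redundant.

By Fact 1(a), the frequencies $v$ may be taken in the fiber of $u$. The region $\mathcal N$ does not depend on the representation (1). It grows with $\Lambda$, is unchanged when $\Lambda$ is translated, and inherits the rotational symmetries of $\Lambda$.

**Fact 2.**

(a) $\mathcal N$ is compact and contains $\mathcal O$.

(b) There is a ball $B_0\supset\mathcal N$, centered at the origin, such that each $e_u$ agrees on $\Lambda$ with a combination of exponentials $e_v$ with $v\in B_0\cap(u+\Gamma)$.

(c) The exponentials with frequencies in $\mathcal N$ and in one generic fiber are linearly independent on $\Lambda$.

(d) If $q=1$, then $\mathcal N$ is polyhedral.

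*Proof:* A relation $e_u=\sum b_\gamma e_{u+\gamma}$ on $\Lambda$ remains true when $u$ is moved. Hence redundancy is an open condition, and $\mathcal N$ is closed. By Fact 1(b), an isolated frequency is not redundant.

Fix a basis of each $\Gamma_i$. There is a $c>0$ such that, for any $u$, we can choose $\gamma_i$ among the basis vectors of $\Gamma_i$ and their negatives with $\gamma_i\cdot u\le-c|u|$. The polynomial

$$e_u\prod_{i=1}^s\big(1-\overline{\chi_i(\gamma_i)}\,e_{\gamma_i}\big)$$

vanishes on $\Lambda$. Apart from the term $e_u$, its frequencies $v$ satisfy $|v|^2\le|u|^2-2c|u|+C$. This is at most $|u|^2-1$ when $u$ is outside a sufficiently large ball $B_0$. Thus $\mathcal N\subset B_0$, and iterating gives (b).

For (c), a nontrivial relation would make its longest frequency redundant. For (d), whether $u\in B_0$ is redundant depends only on which of the finitely many $\gamma\in\Gamma\cap2B_0$ satisfy $|u+\gamma|<|u|$. $\square$

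### B. The volume of the Nyquist region

**Lemma 3.** We have $|\mathcal O|=|\mathcal N|=D$. If $S$ is measurable and $|S|>D$, then some nonzero $x\in PW_S$ with bounded spectrum vanishes on $\Lambda$.

*Proof:* We may assume that $S$ is bounded. Let $B$ be a ball centered at the origin that contains $B_0$, $S$ and all the $\mathcal V_i$. Let $r$ bound $\|\gamma\|$ on the finite sets $\Gamma_i\cap2B$. For a measurable set $E$, put

$$\nu_N(E,u)=\#\{\gamma\in G_N:u+\gamma\in E\},\qquad\text{so that}\quad\int\nu_N(E,u)\,du=|E|\,\#G_N. \tag{4}$$

Fix a generic $u$, and let $H=\{\gamma\in G_N:u+\gamma\in B\}$. Index the basic tests by the pairs $(i,\beta)$ with $u+\beta\in\mathcal V_i$. If $\phi_{i,\beta}(\gamma)\neq0$ and $u+\gamma\in B$, then $\|\gamma-\beta\|\le r$.

*Upper bound.* Only the basic tests with $\beta\in G_{N+r}$ can be nonzero on $H$. By Fact 1(b),

$$\dim\operatorname{span}\{e_{u+\gamma}|_\Lambda:\gamma\in H\}\le\sum_i\nu_{N+r}(\mathcal V_i,u). \tag{5}$$

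By Fact 2(c), the left side is at least $\nu_N(\mathcal N,u)$. Integrating over $u$ and letting $N\to\infty$ gives $|\mathcal N|\le D$.

*Lower bound.* Let $\mathcal T$ be the span of the basic tests with $\beta\in G_{N-r}$. By Fact 1(c), its dimension is $\sum_i\nu_{N-r}(\mathcal V_i,u)$. Its members vanish at every $\gamma\notin H$ with $u+\gamma\in B$.

By Facts 1(b) and 2(b), a test that vanishes at all $\gamma$ with $u+\gamma\in B$ is zero. Hence restriction to $H$ is injective on $\mathcal T$. Order $H$ by increasing $|u+\gamma|$, and choose a basis of $\mathcal T$ in echelon form with leading entries 1. A basis element with leading position $\gamma_0$ vanishes at all $\gamma$ with $|u+\gamma|<|u+\gamma_0|$, so a translate of it isolates $u+\gamma_0$. Therefore

$$\nu_N(\mathcal O,u)\ge\sum_i\nu_{N-r}(\mathcal V_i,u).$$

Integrating gives $|\mathcal O|\ge D$. Since $\mathcal O\subset\mathcal N$, both volumes equal $D$.

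*Larger regions.* If $|S|>D$ and $N$ is large, then (4) shows that $\nu_N(S,u)$ exceeds the right side of (5) on a set of positive measure. On a subset $E$ of positive measure, the set $J=\{\gamma\in G_N:u+\gamma\in S\}$ is constant. By (5), some nonzero polynomial $f=\sum_{\gamma\in J}b_\gamma e_\gamma$ vanishes on $\Lambda$. The image

$$x=f\cdot\int_Ee_u\,du$$

has its spectrum in $E+J\subset S$ and vanishes on $\Lambda$. It is nonzero, being a product of two nonzero entire functions. $\square$

**Theorem 2.** *Maximality of the Nyquist region.* For every set (1),

$$\mathcal M\subset\mathcal O\subset\mathcal N,\qquad|\mathcal O|=|\mathcal N|=D.$$

For every $\varepsilon>0$ there is a polyhedral set $S$, with $\mathcal M\subset S\subset\mathcal N$ and $|S|>D-\varepsilon$, on which recovery is stable and is given by a finite formula. On no region of volume greater than $D$ do the samples determine the image.

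*Proof:* Apply Lemma 3, and then Theorem 1 with $\mathcal K$ a finite union of closed cubes that nearly exhausts the open set $\mathcal O$. $\square$

### C. Examples

1) *Manhattan sets.* Here $|\mathcal M|=D$ by [1], so $\mathcal N$ is the Manhattan region.

2) *The triangular tessellation.* Let $d_1,d_2,d_3$ be planar unit vectors with sum zero, and let $L_0$ be the lattice they generate. Take $k$ samples per edge, with $k\ge8$ even. Then $\Lambda$ is the union of the three lattices $L_j=L_0+\mathbb Zd_j/k$.

Use the coordinates $y_j=u\cdot d_j$, which sum to zero, and normalize area so that $\Gamma=L_0^*$ has cells of area 1. Then $D=3k-2$ and

$$\mathcal V(L_1)=\{|y_1|<k/2,\ |y_2-y_3|<1\}.$$

The three Nyquist rectangles have area $k$, their pairwise intersections have area $4/3$, and their common intersection has area 1. Thus $\mathcal M$ is a six-armed star of area $3k-3$, and it is not maximal. It lies in the hexagon $\mathcal H=\{\max_j|y_j|<k/2\}$.

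We claim that $\mathcal N$ consists of $\mathcal M$ and, from each fiber, the shortest point $u$ outside $\mathcal H$. Almost every fiber has a point with $k/2<|y_1|\le(k+1)/2$ and $|y_2-y_3|\le1$. Hence at $u$ we have

$$\sum_jy_j^2\le\tfrac38(k+1)^2+\tfrac12<\tfrac12k^2.$$

So exactly one $|y_j|$ exceeds $k/2$ at $u$, and it is less than $k$. Let $\langle y\rangle$ be the residue of $y$ modulo $k$ in $(-k/2,k/2]$. The function $\gamma\mapsto\sum_j\langle(u+\gamma)\cdot d_j\rangle$ is a test, because its $j$th term is constant on the cosets of $L_j^*$. It vanishes when $u+\gamma\in\mathcal H$ and equals $\pm k$ at $\gamma=0$. Therefore $u\in\mathcal O$. These points fill area 1, and Theorem 2 proves the claim.

3) *Failure on the full region.* Let $\Lambda=\mathbb Z\cup\alpha^{-1}\mathbb Z$, with $\alpha>0$ irrational. The polynomial $\sin(\pi t)\sin(\pi\alpha t)$ vanishes on $\Lambda$, so every $|u|>(1+\alpha)/2$ is redundant. By Theorem 2, $\mathcal N=[-\frac{1+\alpha}2,\frac{1+\alpha}2]$. The image $\sin(\pi t)\sin(\pi\alpha t)/t$ lies in $PW_{\mathcal N}$ and vanishes on $\Lambda$. Thus Theorem 1 does not extend to all of $\mathcal N$ in general.

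## V. Achievement of the Landau Bound

In Subsections A–C we assume that $\Lambda$ is uniformly discrete. We first build a basis that contains the exponentials with frequencies in $\mathcal M$, together with auxiliary functions that each live on one periodic part. We then replace the auxiliary functions by true exponentials, first inside well-separated finite clusters and then everywhere else.

### A. Local bases

**Fact 3.** The cosets $\Lambda_i$ are disjoint. There is a finite set $Z\subset\Gamma$ such that each indicator $1_{\Lambda_i}$ agrees on $\Lambda$ with a combination of the $e_z$, $z\in Z$.

*Proof:* Let $i\ne i'$, $a\in\Lambda_i$ and $a'\in\Lambda_{i'}$. We claim that $a-a'$ is not in the closure of $P_i+P_{i'}$. This is clear for two cosets in the same part. For cosets in different parts, the group $P_i+P_{i'}$ is not discrete. If its closure contained $a-a'$, then $\Lambda_i-\Lambda_{i'}$ would contain arbitrarily short nonzero vectors, contrary to uniform discreteness.

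By duality for closed subgroups, some $\gamma\in\Gamma_i\cap\Gamma_{i'}$ has $\chi_i(\gamma)\ne\chi_{i'}(\gamma)$. The polynomial

$$\frac{e_\gamma-\chi_{i'}(\gamma)}{\chi_i(\gamma)-\chi_{i'}(\gamma)}$$

equals 1 on $\Lambda_i$ and 0 on $\Lambda_{i'}$. Take the product over $i'\neq i$. $\square$

We now specify the embedding $\gamma\mapsto\hat\gamma$. Let $\sigma^p:\mathbb R^d\to\mathbb R^n$ be the linear map with $\sigma^p\gamma=\hat\gamma$ for $\gamma\in\Gamma^p$. These maps are distinct. Indeed, if $\sigma^p=\sigma^{p'}$, then the images of $\Gamma^p$ and $\Gamma^{p'}$ in the lattice $\hat\Gamma$ have the same real span, hence the same rational span, and so they are commensurable.

A lattice is not covered by finitely many proper subspaces. We can therefore choose $g^p\in\Gamma^p$ such that

$$b^{pp'}:=\sigma^pg^p-\sigma^{p'}g^p\ne0\qquad\text{for all }p'\neq p. \tag{6}$$

After a linear change of coordinates in $\mathbb R^n$, we may assume that *every coordinate* of every $b^{pp'}$ is nonzero.

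Put $\Lambda^0=\Lambda$. To a *labeled frequency* $\omega=(u,p)$, with $0\le p\le q$, attach the function $f_\omega=e_u1_{\Lambda^p}$ on $\Lambda$. We call $\omega$ *ordinary* if $p=0$ and *auxiliary* otherwise. We often identify $\omega$ with $f_\omega$. For a set $\Sigma$ of labeled frequencies that is polyhedral for each label, define the bounded operator

$$T_\Sigma:L^2(\Sigma)\to\ell^2(\Lambda),\qquad T_\Sigma X=\int_\Sigma X(\omega)f_\omega\,d\omega.$$

If $\Sigma=S\times\{0\}$, this is the sampling map on $PW_S$, which we denote $T_S$.

**Definition 3.** Such a set $\Sigma$ is a *base of range $r$* if the following hold in every generic fiber.

(i) Its members are linearly independent.

(ii) For each $i$ and each $v\in\mathcal V_i$, the function $e_v1_{\Lambda_i}$ is a combination of members within fiber distance $r$ of $v$.

**Lemma 4.** If $\Sigma$ is a base of range $r$, then $T_\Sigma$ is invertible and $\|T_\Sigma^{-1}\|\le C(r)$, where $C(r)$ does not depend on $\Sigma$.

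*Proof:* Write $e_v1_{\Lambda_i}=\sum_\omega\kappa_i(v,\omega)f_\omega$ as in (ii). After division by $e_v$, the coefficients are the unique solution of a linear system. That system depends only on $i$ and on which of the finitely many $(v+\gamma,p)$ with $\|\gamma\|\le r$ belong to $\Sigma$. The coefficients are therefore measurable, with values in a finite set that depends only on $r$. Hence

$$(EY)(\omega)=\sum_{i,v}\kappa_i(v,\omega)Y_i(v)$$

defines an operator $E:\bigoplus_iL^2(\mathcal V_i)\to L^2(\Sigma)$ whose norm is bounded in terms of $r$.

Let $JY=\sum_i\int Y_i(v)e_v1_{\Lambda_i}\,dv$. By the lattice sampling theorem, $J$ is an isomorphism onto $\ell^2(\Lambda)$. Integrating the expansions gives $T_\Sigma E=J$.

Conversely, $f_{(u,p)}$ is a sum of unimodular multiples of the functions $e_{v_i}1_{\Lambda_i}$ with $\Lambda_i\subset\Lambda^p$, where $v_i$ is the shortest point of $u+\Gamma_i$. Integrating these expansions gives an operator $E'$ with $T_\Sigma=JE'$. Substituting one expansion into the other and using (i) gives $EE'=I$. Thus $T_\Sigma^{-1}=EJ^{-1}$. $\square$

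### B. An initial base and an exchange step

Let $\mathcal N^p=\mathcal N(\Lambda^p)$ and $\mathcal U=\bigcup_p\mathcal N^p$. These sets are polyhedral by Fact 2(d). Applying Section III-A and Fact 2(a) to each part shows that $\mathcal U$ contains $\mathcal M$ and every $\mathcal V^p$. For $u\in\mathcal U$, let $p(u)$ be the least $p$ with $u\in\mathcal N^p$. Define

$$\Sigma_0=\{(u,0):u\in\mathcal U\}\cup\{(u,p):p\ge1,\ u\in\mathcal N^p,\ p\ne p(u)\}.$$

**Lemma 5.** There is an $r_0\ge\max(1,\max_{z\in Z}\|z\|)$ such that, for all generic $w\in\mathcal U$ and all $z\in Z$, the function $e_{w+z}$ is a combination of members of $\Sigma_0$ within fiber distance $r_0$ of $w$. Moreover, $\Sigma_0$ is a base of range $r_0$.

*Proof:* Let $B$ be a ball centered at the origin that contains $\mathcal U$ and $\mathcal U+Z$. Let $u\in B$ be generic and let $p\geq1$. There are three cases.

* If $u\notin\mathcal N^p$, then $f_{(u,p)}$ is a combination of functions $f_{(v,p)}$ with $v\in u+\Gamma^p$ and $|v|<|u|$.
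* If $u\in\mathcal N^p$ and $p\ne p(u)$, then $(u,p)\in\Sigma_0$.
* If $p=p(u)$, then $f_{(u,p)}=f_{(u,0)}-\sum_{p'\ne0,p}f_{(u,p')}$. The first term is in $\Sigma_0$, and the others fall under the previous two cases.

So $f_{(u,p)}$ is always a combination of members of $\Sigma_0$ at $u$ and of auxiliary functions at strictly shorter frequencies. The steps to these frequencies lie in the finite set $\bigcup_p\Gamma^p\cap2B$. By Lemma 1, repeated substitution ends after a bounded number of rounds. Since $e_{w+z}=\sum_{p\geq1}f_{(w+z,p)}$, this proves the first assertion. Property (ii) then follows from Fact 3.

For (i), suppose there is a nontrivial relation, and let $u$ be the longest frequency in it. Let $\alpha_p$ be the coefficient of $f_{(u,p)}$. Restrict the relation to $\Lambda^{p(u)}$, for which $u$ is not redundant. This gives $\alpha_0=0$. Restricting to each other part with $u\in\mathcal N^p$ gives $\alpha_0+\alpha_p=0$. Thus all the coefficients at $u$ vanish, a contradiction. $\square$

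Given $\mathcal C\subset\mathcal U$, *link* two points of $\mathcal C$ if they lie in the same fiber at fiber distance at most $2r_0$. We call the connected components *clusters*.

**Lemma 6.** Let $\mathcal C\subset\mathcal U$ be polyhedral, and suppose its clusters have fiber diameter at most $\Delta$. Then there is a base $\Sigma_1$ of range $r_1=\Delta+3r_0$ with the following properties.

(a) Its set $S_1$ of ordinary frequencies contains $\mathcal U$, and its auxiliary members belong to $\Sigma_0$.

(b) For generic $w\in\mathcal C$ and every $i$, the function $e_w1_{\Lambda_i}$ is a combination of exponentials $e_u$, with $u\in S_1$ within fiber distance $r_1$ of $w$.

*Proof:* For a cluster $Q$ in a generic fiber, let $\Sigma_Q$ consist of the members of $\Sigma_0$ within fiber distance $r_0$ of $Q$. These sets are finite, and they are disjoint for distinct clusters. Form a list of three groups, each in lexicographic order:

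1. the ordinary members of $\Sigma_Q$;
2. the exponentials $e_{w+z}$ with $w\in Q$ and $z\in Z$;
3. the auxiliary members of $\Sigma_Q$.

Delete each entry that lies in the span of the earlier ones. By Lemma 5, what remains is a basis of the span of $\Sigma_Q$. It contains the whole first group, and its ordinary members span the second group. Replace each $\Sigma_Q$ by this basis, and call the result $\Sigma_1$.

Independence is preserved, and (a) holds. Property (b) follows from Fact 3. Each removed member is a combination of members of $\Sigma_1$ within fiber distance $\Delta+2r_0$, so the range is at most $r_1$.

The rule commutes with translations. Its outcome at a frequency $u$ depends only on which of a fixed finite set of translates of $u$ lie in $\mathcal C,\mathcal N^1,\dots,\mathcal N^q$. Hence $\Sigma_1$ is polyhedral. $\square$

### C. Choice of the clusters

We need $\mathcal C$ to have bounded clusters and yet be easy to reach from any frequency. It is essential below that $\Delta$ does not depend on $\delta$.

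**Lemma 7.** Let $q\ge2$. There is a $\Delta$ with the following property. For every $\delta>0$ there exist a polyhedral set $\mathcal C\subset\mathcal U$, with clusters of fiber diameter at most $\Delta$, and finite sets $F^p\subset\Gamma^p$, such that:

(a) $|\chi_i(g)-1|\le\delta$ whenever $g\in F^p$ and $\Lambda_i\subset\Lambda^p$;

(b) for each generic $v\in\mathcal U$ and each $p$, there is a $g\in F^p$ such that, for every $p'\ne p$, the shortest point of $v+g+\Gamma^{p'}$ lies in $\mathcal C$.

*Proof:* Let $\mathcal B$ be the finite set of all coordinates of the vectors (6). Let $r_2$ bound $|\sigma^py|_\infty$ for all $p$ and all $y\in\mathcal U-\mathcal U$. Put

$$N_0=nq,\qquad\rho=4r_0+2r_2+1.$$

Choose $\varepsilon_0>0$ with $4\rho\varepsilon_0N_0\,\#\mathcal B<1$, and set $\Delta=2/\varepsilon_0$.

*The sets $F^p$.* Given $\delta$, simultaneous Diophantine approximation gives arbitrarily large integers $K$ with $|\chi_i(Kg^p)-1|\le\delta/N_0$ for all $p$ and all $\Lambda_i\subset\Lambda^p$. For any such $K$, the sets

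$$F^p=\{NKg^p:1\le N\le N_0\}$$

satisfy (a).

Fix $N\geq1$ and $b\ne0$. As $K\to\infty$, the proportion of $\varepsilon\in[\varepsilon_0,2\varepsilon_0]$ with $\operatorname{dist}(\varepsilon NKb,\mathbb Z)\le2\rho\varepsilon_0$ tends to $4\rho\varepsilon_0$. By the choice of $\varepsilon_0$, we can therefore fix a large $K$ as above and an $\varepsilon\in[\varepsilon_0,2\varepsilon_0]$ such that

$$\operatorname{dist}(\varepsilon NKb,\mathbb Z)>\rho\varepsilon\qquad(1\le N\le N_0,\ b\in\mathcal B). \tag{7}$$

*The set $\mathcal C$.* Choose $0<\eta\le\varepsilon/2$ with $\eta\,(N_0K\max_{b\in\mathcal B}|b|+2r_2)\le\varepsilon$. Apply Kronecker's theorem to a basis of $\Gamma$, once for each coordinate of $\mathbb R^n$. This gives $t_1,\dots,t_n\in\mathbb R^d$ and an additive map $h:\Gamma\to\mathbb R^n$ such that

$$t_k\cdot\gamma\equiv h_k(\gamma)\pmod1,\qquad|h(\gamma)-\varepsilon\hat\gamma|_\infty\le\eta\|\gamma\|\qquad(\gamma\in\Gamma). \tag{8}$$

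Define the polyhedral set

$$\mathcal C=\{u\in\mathcal U:\operatorname{dist}(t_k\cdot u,\mathbb Z)>2\varepsilon r_0\text{ for }k=1,\dots,n\}. \tag{9}$$

*The clusters are bounded.* Let $\theta(u)\in[0,1)^n$ be the vector of fractional parts of the numbers $t_k\cdot u$. Suppose $u$ and $u+\gamma$ are linked. Then $|h(\gamma)|_\infty\le3\varepsilon r_0$. The integer vector $\theta(u+\gamma)-\theta(u)-h(\gamma)$ therefore has entries of modulus less than $1-4\varepsilon r_0+3\varepsilon r_0$, so it is zero.

By additivity, $\theta(u+\gamma)-\theta(u)=h(\gamma)$ for any two points of one cluster. Hence $\frac\varepsilon2\|\gamma\|\le|h(\gamma)|_\infty<1$, and $\|\gamma\|\le\Delta$.

*Property (b).* Fix $v$, $p$ and $p'\ne p$. Write the shortest point of $v+NKg^p+\Gamma^{p'}$ as $w_N=v+NKg^p-\beta_N$, with $\beta_N\in\Gamma^{p'}$. Then $w_N\in\mathcal V^{p'}\subset\mathcal U$, and

$$\widehat{w_N-v}=NK\sigma^pg^p-\sigma^{p'}\beta_N=NKb^{pp'}+\sigma^{p'}(w_N-v).$$

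The last term has norm at most $r_2$. Let $1\le N'<N\le N_0$. By (8) and the choice of $\eta$, the number $t_k\cdot(w_N-w_{N'})$ differs modulo 1 from $\varepsilon(N-N')Kb^{pp'}_k$ by at most $(2r_2+1)\varepsilon$. By (7), its distance from $\mathbb Z$ exceeds $4\varepsilon r_0$.

Thus $w_N$ and $w_{N'}$ cannot both violate the $k$th inequality in (9). Each pair $(p',k)$ therefore excludes at most one value of $N$. There are only $n(q-1)<N_0$ such pairs, so some $N$ remains. $\square$

### D. The sampling theorem at the Landau rate

**Theorem 3.** *Sampling at the Landau rate.* For a finite union $\Lambda$ of shifted lattices in $\mathbb R^d$, with density $D$, the following are equivalent.

(i) $\Lambda$ is uniformly discrete.

(ii) $\Lambda$ is stable for some bounded measurable set of volume $D$.

(iii) There is a polyhedral set $S\supset\mathcal M$ of volume $D$ such that sampling on $\Lambda$ is an isomorphism from $PW_S$ onto $\ell^2(\Lambda)$. Equivalently, $\{e^{2\pi\mathrm i\,t\cdot u}\}_{t\in\Lambda}$ is a Riesz basis of $L^2(S)$.

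If $q=1$, one can take $S=\mathcal N(\Lambda)$.

*Proof:* Clearly (iii) implies (ii).

*(i) implies (iii).* By Landau's theorem, it suffices to find a polyhedral set $S\supset\mathcal M$ with $T_S$ invertible. If $q=1$, then $\Sigma_0=\mathcal N\times\{0\}$, and Lemmas 4 and 5 finish the proof.

Let $q\ge2$. Take $\Delta$ from Lemma 7 and put $C_1=C(\Delta+3r_0)$. Let $C_2$ bound the norms of the sampling maps $PW_{\mathcal U}\to\ell^2(\Lambda_i)$. Choose $\delta$ with

$$\delta\,C_1C_2\sqrt s<1.$$

Take $\mathcal C$ and $F^p$ from Lemma 7, and $\Sigma_1$ from Lemma 6. Let $\Phi$ be the auxiliary part of $\Sigma_1$, so that $L^2(\Sigma_1)=L^2(S_1)\oplus L^2(\Phi)$.

For $\omega=(v,p)\in\Phi$, let $g(\omega)$ be the first element of $F^p$ that satisfies Lemma 7(b). Put $\psi(\omega)=v+g(\omega)$. The map $\psi$ is a translation on each of finitely many polyhedral pieces. Define operators into $\ell^2(\Lambda)$ by

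$$T'(X,Y)=T_{S_1}X+\int_\Phi Y(\omega)\,e_{\psi(\omega)}1_{\Lambda^p}\,d\omega,$$

$$T''(X,Y)=T_{S_1}X+\int_\Phi Y(\omega)\,e_{\psi(\omega)}\,d\omega,$$

where $p$ denotes the label of $\omega$.

On a coset $\Lambda_i\subset\Lambda^p$,

$$(T'-T_{\Sigma_1})(X,Y)=\int Y(v,p)\,\big(\chi_i(g(v,p))-1\big)\,e_v\,dv.$$

By Lemma 7(a), $\|T'-T_{\Sigma_1}\|\le\delta C_2\sqrt s<1/C_1$. Since $\|T_{\Sigma_1}^{-1}\|\le C_1$ by Lemma 4, the operator $T'$ is invertible.

Next let $\omega=(v,p)\in\Phi$ and $\Lambda_i\not\subset\Lambda^p$. By Lemma 7(b), $e_{\psi(\omega)}1_{\Lambda_i}$ is a unimodular multiple of $e_w1_{\Lambda_i}$ for some $w\in\mathcal C$ at bounded fiber distance from $v$. Apply Lemma 6(b) and sum over these $i$. This writes $e_{\psi(\omega)}1_{\Lambda\setminus\Lambda^p}$ as a combination of exponentials $e_u$, with $u\in S_1$ at bounded fiber distance from $v$.

As in Lemma 4, the coefficients are measurable and take finitely many values. Integration therefore gives a bounded operator $R:L^2(\Phi)\to L^2(S_1)$ with

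$$T''(X,Y)=T'(X+RY,\,Y).$$

Hence $T''$ is invertible.

Finally, put $S=S_1\cup\psi(\Phi)$. This set is polyhedral and contains $\mathcal M$. We have $T''=T_S\Pi$, where

$$\Pi(X,Y)(u)=X(u)+\sum_{\psi(\omega)=u}Y(\omega).$$

The operator $\Pi$ maps onto $L^2(S)$. Since $T''$ is bijective, so is $T_S$.

*(ii) implies (i).* Suppose that $\Lambda$ is stable for a bounded set $S$ but is not uniformly discrete. We show that $|S|<D$.

Two of the cosets, say $\Lambda_1$ and $\Lambda_2$, are at distance zero. Let $0<\delta<1$ be less than half the minimum spacing of every $P_i$. Consider the points of $\Lambda_1$ at distance less than $\delta$ from $\Lambda_2$. They are the visits of a $P_1$-orbit in the compact torus $\mathbb R^d/P_2$ to an open set that the orbit meets. Hence they form a relatively dense set. Each of them has a unique partner in $\Lambda_2$, and the resulting pairs are disjoint.

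Let $\Lambda'$ be a maximal subset of $\Lambda$ whose points are at least $\delta$ apart. Each pair contributes two to the count $D=\sum_i|\mathcal V_i|$, but at most one point to $\Lambda'$. Thus the upper uniform density of $\Lambda'$ is strictly less than $D$.

Every $t\in\Lambda$ is within $\delta$ of some $t^*\in\Lambda'$, and each $t^*$ serves at most $s$ points. So, for $x\in PW_S$,

$$\sum_{t\in\Lambda}|x(t)|^2\le2s\sum_{t\in\Lambda'}|x(t)|^2+2\sum_{t\in\Lambda}|x(t)-x(t^*)|^2. \tag{10}$$

Write $x=x*\varphi$, where $\varphi$ is a Schwartz function whose transform equals 1 on $S$. Put $\varphi_1(y)=\sup_{|y'-y|\le1}|\nabla\varphi(y')|$. Then

$$|x(t)-x(t^*)|\le\delta\,(|x|*\varphi_1)(t).$$

Since $\sup_y\sum_{t\in\Lambda}\varphi_1(t-y)<\infty$, the Cauchy–Schwarz inequality bounds the last sum in (10) by $C\delta^2\|x\|_2^2$, with $C$ independent of $\delta$. For small $\delta$, it follows that the uniformly discrete set $\Lambda'$ is stable for $S$. Landau's theorem now gives $|S|<D$. $\square$

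Equally spaced samples on the edges of a hexagonal tessellation, or of any periodic polygonal tessellation, form a set with $q=1$. For such a set, $\mathcal N(\Lambda)$ is a finite union of polygons, found by finitely many rank computations. It has the rotational symmetries of the sampling set and meets the Landau bound exactly. The operator $EJ^{-1}$ of Lemma 4 is a finite reconstruction formula on all of it.

## VI. Concluding Remarks

The principle behind Manhattan sampling holds for all finite unions of shifted lattices: sampling on the union recovers the union of the Nyquist regions. That union lies in a canonical region whose volume equals the sampling density. The Landau bound can always be approached with finite reconstruction formulas and can never be exceeded, even without stability. It is attained stably precisely when the sampling set is uniformly discrete.

Two matters remain open. First, the stability constants are not estimated here. Lemma 1 uses compactness, and useful bounds may depend on Diophantine properties of the lattices. Second, for nonperiodic sets the region in Theorem 3 depends on choices, and our inverse involves a Neumann series. It would be interesting to know when that region can be taken to be $\mathcal N(\Lambda)$, and whether a finite formula is always available at the Landau rate on a region containing $\mathcal M$.
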